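\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
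\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Bianchi groups and K3 surfaces at every level]{Bianchi groups and rank-four K3 surfaces at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field and let $S_K$ be the lattice of integral Hermitian $2\times2$ matrices over $K$. We determine the automorphism groups of all $K3$ surfaces with N\'eron--Severi lattice $S_K(n)$, for all $K$ and all $n\ge1$. For $n\ge2$ and a very general surface, the group consists of the matrices of determinant $\pm1$ that are congruent to a rational integer modulo $n$, taken up to sign. Special surfaces can have more automorphisms only for four fields, and we classify these cases. This completes results of Hashimoto and Oda.

We also prove a converse. Among the groups lying between the principal and the projective congruence subgroups of level $n$, at most two are automorphism groups of $K3$ surfaces of Picard rank four, and we identify them. In particular, $P\Gamma_K(n)$ is such an automorphism group exactly when $n$ is $2$, $4$, $p^e$ or $2p^e$ with $p\equiv3\pmod4$ prime.
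\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mazur \cite[Section~7]{Maz} asked how far arithmetic groups control the automorphisms of projective varieties. For $K3$ surfaces the answer depends on the N\'eron--Severi lattice. Totaro \cite{Tot} found surfaces of Picard rank four whose automorphism groups are not commensurable with arithmetic groups. On the other hand, Hashimoto and Lee \cite{HL} obtained congruence subgroups of $\PGL_2(\Z)$ in Picard rank three, and Hashimoto and Oda \cite{HO} obtained congruence subgroups of Bianchi groups in Picard rank four. The present paper completes the computation begun in \cite{HO} and decides which of the groups considered there can be realized.

Let $K=\Q(\sqrt{-d})$, with $d>0$ squarefree, have discriminant $-D$ and ring of integers $\cO$. Give $S_K=\Herm_2(\cO)$ the form $(v,v)=2\det v$, and let $S_K(n)$ be the same module with the form multiplied by $n$. The Bianchi group $\Bi_K=\PGL_2(\cO)$ acts on it by $[M]v=MvM^*$. At level $n$ there are three standard subgroups
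\[
\Gamma_K(n)\subseteq P\Gamma_K(n)\subseteq\Bi_K(n).
\]
They are the images, respectively, of the matrices in $\SL_2(\cO)$ congruent to $I$, the matrices in $\GL_2(\cO)$ congruent to $I$, and the matrices in $\GL_2(\cO)$ congruent to a scalar, all modulo $n$.

Suppose that $X$ is very general with $\NS(X)\cong S_K(2N)$, where $N$ is odd and prime to $D$. The main theorem of \cite{HO} says that $\Bi_K\cap\Aut(X)$ lies in $\Bi_K(2N)$, with index at most $2^{\omega(N)}$ if $D$ is odd. Here $\omega(N)$ is the number of primes dividing $N$. The whole group $\Aut(X)$ is computed there at level $2$ for $\Q(i)$ and $\Q(\sqrt{-p})$ with $p$ prime, and for two families of higher levels over $\Q(\sqrt{-p})$.

\medskip
Our first result removes the restrictions on the field and the level. Let $\chi\colon\Aut(X)\to\C^\times$ be the action on $H^{2,0}(X)$, and put $\Aut^\pm(X)=\chi^{-1}(\{\pm1\})$. Define
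\[
G_K(n)=\{M\in\Z I+nM_2(\cO):\det M=\pm1\}/\{\pm I\}.
\]
For $n\ge2$ this is a group between $P\Gamma_K(n)$ and $\Bi_K(n)$. Let $W_K\subseteq G_K(1)$ be generated by the products $xy$ of matrices $x,y\in\Herm_2(\cO)$ of determinant $-1$.

\begin{introthm}\label{A}
Let $K$ be any imaginary quadratic field, let $n\ge1$, and let $X$ be any $K3$ surface with $\NS(X)\cong S_K(n)$.
\begin{enumerate}
\item We have $\Aut^\pm(X)\cong G_K(n)$ if $n\ge2$, and $\Aut^\pm(X)\cong G_K(1)/W_K$ if $n=1$. In both cases $\chi$ is the determinant.
\item We have $\Aut(X)=\Aut^\pm(X)$ if $X$ is very general. If $D\notin\{3,4,7,19\}$, this holds for every $X$.
\item For $n\ge2$,
\[
[\Bi_K(n):G_K(n)]=2^{\,s+t+\delta_K-\delta_\Q}.
\]
\end{enumerate}
\end{introthm}

In (3), $s$ is the number of odd primes dividing $n$ that split in $K$. If $2^e\Vert n$, then
\[
t=\begin{cases}
0&\text{if $e=0$, or if $e=1$ and $2$ is unramified},\\
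2&\text{if $e\ge3$ and $2$ splits},\\
1&\text{otherwise}.
\end{cases}
\]
Put $\eta=i$ for $K=\Q(i)$ and $\eta=-1$ for the other fields. Then $\delta_K$ is $1$ or $0$ according as $\eta$ is or is not a square in $\cO/n$. Likewise $\delta_\Q$ is $1$ or $0$ according as $-1$ is or is not a square in $\Z/n$.

\medskip
The four discriminants in (2) are real exceptions. The second result describes what happens for them, so that no generality hypothesis remains.

\begin{introthm}\label{B}
Let $n\ge1$. There is a $K3$ surface $X$ with $\NS(X)\cong S_K(n)$ and $[\Aut(X):\Aut^\pm(X)]=j>1$ if and only if $(K,n,j)$ appears in the following table, where $n'=1$ is allowed.
\[
\begin{array}{c|c|c|c|c}
m&K&n&\text{all primes dividing }n'&j\\ \hline
4&\Q(i)&n',\ 2n'&\equiv1\pmod 8&2\\
3&\Q(\sqrt{-3})&n',\ 3n'&\equiv1\pmod 3&3\\
9,\ 27&\Q(\sqrt{-3})&n'&\equiv1\pmod m&m\\
7,\ 19&\Q(\sqrt{-m})&n'&\equiv1\pmod m&m
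\end{array}
\]
For $n\ge2$ the group $\Aut(X)$ is generated by $G_K(n)$ and one more element of $\Bi_K$. Theorem~\ref{thm:special} lists the elements that occur. For $n=1$ the group is $\Z/4$ if $m=4$, and $\Aut^\pm(X)\times\Z/m$ otherwise.
\end{introthm}

For example, over $\Q(\sqrt{-19})$ at level $191$ there is a surface whose automorphism group contains the generic one with index $19$.

\medskip
Theorem~\ref{A} shows that $G_K(n)$ usually differs from both $P\Gamma_K(n)$ and $\Bi_K(n)$. One may ask whether some other $K3$ surface realizes these groups. It turns out that only one other lattice is relevant. For $D$ even, put
\[
S'_K(n)=\{v\in\Herm_2(\cO):\text{the diagonal entries of $v$ are even}\},\qquad (v,v)=n\det v.
\]
For $D$ and $n$ even and $n\ge4$, call a pair $(u,\varepsilon)$ \emph{admissible} if
\[
u\in\Z+\tfrac n2\cO,\qquad\varepsilon=\pm1,\qquad u\bar u\equiv\varepsilon\pmod{2n}.
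\]
Let $G'_K(n)\subseteq\Bi_K(n)$ consist of the classes of matrices $M\in\GL_2(\cO)$ such that $M\equiv uI\pmod n$ for some $u$ with $(u,\det M)$ admissible.

\begin{introthm}\label{C}
Let $n\ge1$ and $\Gamma_K(n)\subseteq\Gamma\subseteq\Bi_K(n)$. If $X$ is a $K3$ surface of Picard rank four and $\Aut(X)\cong\Gamma$ as abstract groups, then one of the following holds:
\begin{enumerate}
\item $n\ge2$, $\NS(X)\cong S_K(n)$ and $\Gamma=G_K(n)$;
\item $D$ and $n$ are even, $n\ge4$, $\NS(X)\cong S'_K(n)$ and $\Gamma=G'_K(n)$.
\end{enumerate}
Conversely, all these cases occur.
\end{introthm}

This gives the full range of the realization theorems in \cite[Theorems~2 and~3]{HO}. Call a group \emph{realizable} if it is isomorphic to the automorphism group of a $K3$ surface of Picard rank four.

\begin{introthm}\label{D}
The group $\Bi_K$ is never realizable. Let $n\ge2$.
\begin{enumerate}
\item For every $K$, the group $P\Gamma_K(n)$ is realizable if and only if $n$ is $2$, $4$, $p^e$ or $2p^e$ for a prime $p\equiv3\pmod4$.
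\item For $K\ne\Q(i)$, the group $\Bi_K(n)$ is realizable if and only if no odd prime dividing $n$ splits in $K$ and one of the following holds:
\begin{enumerate}
\item $4\nmid n$, $\gcd(n,D)$ is odd, and all odd primes dividing $n$ are $\equiv1\pmod4$;
\item $4\nmid n$, $\gcd(n,D)$ has a prime factor $\equiv3\pmod4$, and $n$ is odd if $8\mid D$;
\item $n\equiv4\pmod8$ and $8\mid D$.
\end{enumerate}
\item The group $\Bi_{\Q(i)}(n)$ is realizable if and only if $n$ is a power of a prime $p\equiv5\pmod8$, or $n=2N$ where $N\ge1$ has only prime factors $\equiv3\pmod4$.
\end{enumerate}
\end{introthm}

We make no claim about surfaces of higher Picard rank, or about levels given by ideals other than $n\cO$.

\medskip
The reduction to a sign condition on the discriminant group is the starting point of \cite{HO}. We solve that condition with Clifford algebras, as Hashimoto and Lee did in rank three. Their computation for $U(n)\perp\langle-2n\rangle$ is the model for Theorem~\ref{A}(1). The Clifford description of discriminant kernels, proved by embedding in a unimodular lattice, is familiar from the theory of spin Shimura varieties \cite[Section~2]{MP}. Krieg, Rodriguez and Wernz \cite{KRW} identified $\PSL_2(\cO)$ with the discriminant kernel in $SO^+(S_K)$, and \cite{HK} contains related computations for congruence subgroups in signature $(2,k)$. At level one, the cases of Theorem~\ref{B} with $m$ odd belong to the known theory of automorphisms acting trivially on $\NS(X)$; see \cite{Kon,AST}.

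The proof of Theorem~\ref{C} uses Mostow--Prasad rigidity to place $\NS(X)$ among the Hermitian matrices. It then recovers $\bigwedge^2\NS(X)$ from the group. The unipotent elements bound this lattice from below, and strong approximation bounds it from above.

\section{Preliminaries}

All $K3$ surfaces are complex and projective, and automorphisms act on cohomology by push-forward. For an even lattice $L$, we write $q(x)=(x,x)/2$ and $A_L=L^\vee/L$. The discriminant form is $q_L\colon A_L\to\Q/2\Z$. Let $\tO(L)$ be the kernel of $O(L)\to O(A_L)$. A \emph{root} is a vector of square $-2$, and $W(L)$ is the group generated by the reflections in roots. For an abelian group $A$, we denote its $p$-primary part by $A_p$ and its $n$-torsion by $A[n]$. The $m$th cyclotomic polynomial is $\Phi_m$.

We use the following standard results.

\begin{theorem}[{\cite{Nik}, \cite[Corollary~2.9]{Mor}, \cite[Chapters~3, 14, 15]{Huy}}]\label{torelli}
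Let $X$ be a $K3$ surface, and put $L=\NS(X)$ and $T=L^\perp$.
\begin{enumerate}
\item There is a natural anti-isometry $A_L\cong A_T$. Isometries of $L$ and $T$ extend together to $H^2(X,\Z)$ if and only if their actions on this group agree. Conversely, even lattices of signatures $(1,3)$ and $(2,16)$ glue to the $K3$ lattice along any anti-isometry of their discriminant forms.
\item The group of Hodge isometries of $H^2(X,\Z)$ preserving the positive cone is $W(L)\rtimes\Aut(X)$. The ample cone is the whole positive cone if and only if $L$ has no roots.
\item The Hodge isometries of $T$ form a finite cyclic group acting faithfully on $H^{2,0}(X)$. An element of order $m$ has minimal polynomial $\Phi_m$.
\item Every even lattice of signature $(1,3)$ is the N\'eron--Severi lattice of a $K3$ surface. For a very general such surface, the Hodge isometries of $T$ are $\pm1$.
\end{enumerate}
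\end{theorem}

In Picard rank four, $T$ has rank $18$. Hence, if $\varphi\in\Aut(X)$ and $\chi(\varphi)$ has order $m$, then
\begin{equation}\label{cyc}
\deg\Phi_m\mid18\qquad\text{and}\qquad\Phi_m(\varphi)A_L=0.
\end{equation}

\begin{lemma}\label{orders}
Suppose that $X$ has Picard rank four and $\Aut(X)\ne\Aut^\pm(X)$. Then $\Aut(X)=\langle\Aut^\pm(X),\varphi\rangle$, where $\chi(\varphi)$ has order $m\in\{3,4,7,9,19,27\}$. If $m=4$, then $|A_L|$ is a square. If $m$ is a power of the odd prime $\ell$, then $|A_L|$ is $\ell$ times a square.
\end{lemma}

\begin{proof}
By \eqref{cyc}, the image of $\chi$ has order $4$, $m$ or $2m$, with $m\in\{3,7,9,19,27\}$. This gives $\varphi$. Put $h=\varphi|_T$ and $r=18/\deg\Phi_m$, an odd number. The form $(x,(h-h^{-1})y)$ on $T$ is alternating. Its determinant $\det T\cdot(\Phi_m(1)\Phi_m(-1))^r$ is therefore a square. Finally, $\Phi_m(1)\Phi_m(-1)$ is $4$ for $m=4$ and $\ell$ otherwise.
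\end{proof}

\begin{lemma}\label{kernel}
The map $\varphi\mapsto\chi(\varphi)\varphi|_L$ induces $\Aut^\pm(X)\cong\tO(L)/W(L)$.
\end{lemma}

\begin{proof}
Extend an element of $\tO(L)$ by the identity on $T$, and multiply by the sign that makes it preserve the positive cone. This identifies $\tO(L)$ with the group of Hodge isometries that preserve the positive cone and act on $T$ by a sign. That group is $W(L)\rtimes\Aut^\pm(X)$.
\end{proof}

Let $C(L)$ be the Clifford algebra of $L$, defined by $x^2=q(x)$. Let $\mathcal G(L)$ be the group of units $u\in C(L)$ that are even or odd and satisfy $uL_\Q u^{-1}=L_\Q$. We include a proof of the following known statement.

\begin{lemma}\label{clifford}
Let $L=\NS(X)$. The action $v\mapsto(-1)^{\deg u}uvu^{-1}$ induces an isomorphism $\mathcal G(L)/\{\pm1\}\cong\tO(L)$. The even elements correspond to the isometries of determinant $1$. If $q(L)\subseteq k\Z$ for some $k\ge2$, then every element of $\mathcal G(L)$ is even.
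\end{lemma}

\begin{proof}
Put $\Lambda=H^2(X,\Z)$. For $u\in\mathcal G(L)$, the same formula defines an isometry of $\Lambda_\Q$. It fixes $T$ pointwise and preserves $\Lambda=\Lambda_\Q\cap C(\Lambda)$. So it restricts to an element of $\tO(L)$, which is trivial only if $u$ is a scalar unit.

Conversely, extend $g\in\tO(L)$ to $\Lambda$ by the identity on $T$. Write it as a product of reflections in vectors $v_1,\dots,v_j\in L_\Q$. Conjugation by $u_0=v_1\cdots v_j$ induces $(-1)^jg$ on $\Lambda$, so it is an automorphism of $C(\Lambda)$. Since $\Lambda$ is even and unimodular, $C(\Lambda)$ is an Azumaya algebra over $\Z$, and all its automorphisms are inner \cite[Chapters~III and~IV]{Knu}. Hence a rational multiple $u$ of $u_0$ is a unit of $C(\Lambda)$. Both $u$ and $u^{-1}$ lie in $C(\Lambda)\cap C(L_\Q)$, which is $C(L)$ because $L$ is primitive.

If $q(L)\subseteq k\Z$, then $C(L)/k$ is the exterior algebra of $L/kL$. Its odd elements are nilpotent.
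\end{proof}

\section{Bianchi groups and automorphism groups}

\subsection{Hermitian matrices}

Write $\cO=\Z[\tau]$, with $\tau=\sqrt{-d}$ for $D$ even and $\tau=(1+\sqrt{-d})/2$ for $D$ odd. Let $E_{ij}$ be the matrix units, and put
\[
e=E_{11},\qquad f=E_{22},\qquad P(z)=zE_{12}+\bar zE_{21},\qquad J=e-f.
\]
For $c\in\Q_{>0}$, let $V_c$ be the space $V=\Herm_2(K)$ with the form $q=c\det$. Thus $S_K(n)\subset V_n$ and $S'_K(n)\subset V_{n/2}$. Let $x^\dagger$ denote the adjugate of a matrix $x$. For an even lattice $L\subset V_c$ of rank four, let $R(L)\subset M_2(K)$ be the ring generated by the matrices $cxy^\dagger$ with $x,y\in L$.

\begin{proposition}\label{order}
Let $L\subset V_c$ be the N\'eron--Severi lattice of $X$. Then $R(L)$ is an order stable under $\dagger$, and the following hold.
\begin{enumerate}
\item The elements of $\tO(L)$ of determinant $1$ are the maps $v\mapsto(\det M)MvM^*$, where $M\in R(L)$ and $\det M=\pm1$. The matrix $M$ is unique up to sign.
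\item If $q(L)\subseteq k\Z$ for some $k\ge2$, then
\[
\Aut^\pm(X)\cong\{M\in R(L):\det M=\pm1\}/\{\pm I\}.
\]
Here $M$ acts on $L$ by $v\mapsto MvM^*$, and $\chi=\det$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $v\mapsto\left(\begin{smallmatrix}0&v\\cv^\dagger&0\end{smallmatrix}\right)$ extends to a representation of the simple algebra $C(V_c)$. It identifies the even part with $M_2(K)$, embedded by $M\mapsto\diag(M,M^{*\dagger})$. The Clifford product of $x$ and $y$ becomes $cxy^\dagger$. So $R(L)$ is the even part of $C(L)$. It is stable under $\dagger$ because $(xy^\dagger)^\dagger=yx^\dagger$.

Conjugation by an invertible $M$ preserves $V$ exactly when $\det M\in\Q$, and it is then given by $v\mapsto MvM^*/\det M$. An element of $R(L)$ with rational determinant is a unit exactly when this determinant is $\pm1$. So (1) follows from Lemma~\ref{clifford}. In (2) there are no roots and no odd units. Since $v\mapsto MvM^*$ preserves the positive cone, Lemma~\ref{kernel} gives the result.
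\end{proof}

\begin{lemma}\label{units}
Let $M\in\GL_2(\cO)$ have determinant $\varepsilon=\pm1$.
\begin{enumerate}
\item We have $M\in R(S_K(n))$ if and only if $M\in\Z I+nM_2(\cO)$.
\item Let $D$ and $n\ge4$ be even. Then $M\in R(S'_K(n))$ if and only if $M\equiv uI\pmod n$ with $(u,\varepsilon)$ admissible.
\end{enumerate}
Both orders are contained in $M_2(\cO)$.
\end{lemma}

\begin{proof}
Put $c=n$ in (1) and $c=n/2$ in (2). Put $k=n^2/c$ and $\mathcal I=k\Z+n^2\cO$. Use the basis $e,f,P(1),P(\tau)$ in (1) and $2e,2f,P(1),P(\tau)$ in (2). The even products of basis vectors show that the order is
\[
\Z I+\Z kE_{11}+n\cO E_{12}+n\cO E_{21}+\Z c\diag(\bar\tau,\tau)+\Z n^2\bar\tau E_{11}.
\]
Equivalently, it consists of the matrices $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\alpha'\end{smallmatrix}\right)$ with
\[
\beta,\gamma\in n\cO,\qquad\alpha\in\Z+c\cO,\qquad\alpha'-\bar\alpha\in\mathcal I.
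\]

Assume the first two conditions for $M$. Then $\alpha\alpha'\equiv\varepsilon\pmod{n^2}$, so the third condition implies $\alpha\bar\alpha\equiv\varepsilon\pmod k$. Conversely, this congruence gives $\alpha(\alpha'-\bar\alpha)\in\mathcal I$. Since $\mathcal I$ is a module over $\Z+c\cO$, we may multiply by $\bar\alpha$. The integer $\alpha\bar\alpha$ is prime to $n$, so $\alpha'-\bar\alpha\in\mathcal I$.

In both cases $\alpha\equiv\bar\alpha\pmod n$, so these conditions force $M\equiv\alpha I\pmod n$. In (1) the norm congruence holds for every $M\in\Z I+nM_2(\cO)$ of determinant $\varepsilon$. In (2) it is admissibility, which depends only on $u$ modulo $n$ because all traces from $\cO$ are even.
\end{proof}

\subsection{Automorphism groups}

\begin{proof}[Proof of Theorem~\ref{A}(1) and (2)]
For $n\ge2$, part (1) follows from Proposition~\ref{order}(2) and Lemma~\ref{units}.

For $n=1$, Proposition~\ref{order}(1) identifies $G_K(1)$ with the subgroup of determinant $1$ in $\tO(S_K)$. The roots are the matrices of determinant $-1$. The product of the reflections in two roots $x,y$ corresponds to $xy^\dagger$, and $y^\dagger$ is again a root. So $W_K$ is the subgroup of determinant $1$ in $W(S_K)$. Since $P(1)$ is a root, $\tO(S_K)/W(S_K)\cong G_K(1)/W_K$. Now apply Lemma~\ref{kernel}.

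Part (2) follows from Theorem~\ref{torelli}(4) and Lemma~\ref{orders}, because $|A_{S_K(n)}|=n^4D$.
\end{proof}

The same argument gives
\begin{equation}\label{second}
\Aut^\pm(X)\cong G'_K(n)\qquad\text{if $\NS(X)\cong S'_K(n)$ with $D$ and $n\ge4$ even}.
\end{equation}
For $n\ge2$, the only units of $\cO$ in $\Z+n\cO$ are $\pm1$. So $G_K(n)$ and $G'_K(n)$ do embed in $\Bi_K$.

\subsection{Comparison of congruence subgroups}

We repeatedly use that $\SL_2(\cO)\to\SL_2(\cO/n)$ is surjective. In particular, if $\theta\in\cO^\times$ and $u^2\equiv\theta\pmod n$, then some $M\in\GL_2(\cO)$ has determinant $\theta$ and is congruent to $uI$ modulo $n$.

\begin{proof}[Proof of Theorem~\ref{A}(3)]
Let $r_K(\theta)$ and $r_\Q(\theta)$ be the numbers of square roots of $\theta$ in $\cO/n$ and $\Z/n$. Let $\Delta$ be the kernel of $\SL_2(\cO)\to\SL_2(\cO/n)$, and put $w=|\cO^\times|$.

The matrices in $\GL_2(\cO)$ that are scalar modulo $n$ form $\sum_{\theta\in\cO^\times}r_K(\theta)$ cosets of $\Delta$. This number is $\frac w2(r_K(1)+r_K(\eta))$, since $1$ and $\eta$ represent the units modulo squares. The matrices defining $G_K(n)$ form $r_\Q(1)+r_\Q(-1)$ cosets. We divide the first group by $\cO^\times$ and the second by $\{\pm1\}$, and obtain
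\[
[\Bi_K(n):G_K(n)]=\frac{r_K(1)+r_K(\eta)}{r_\Q(1)+r_\Q(-1)}=2^{\delta_K-\delta_\Q}\,\frac{r_K(1)}{r_\Q(1)}.
\]
The last ratio is multiplicative in $n$. An odd prime contributes $2$ if it splits and $1$ otherwise. Modulo $2^e$, for $e=1$, $e=2$ and $e\ge3$, the numbers of square roots of $1$ are $(1,2,4)$ in $\Z$. In $\cO$ they are $(1,4,16)$, $(1,4,8)$ or $(2,4,8)$, according as $2$ is split, inert or ramified. So the ratio is $2^{s+t}$.
\end{proof}

\begin{proposition}\label{principal}
For $n\ge2$, we have $G_K(n)=P\Gamma_K(n)$ if and only if $n$ is $2$, $4$, $p^e$ or $2p^e$ for a prime $p\equiv3\pmod4$.
\end{proposition}

\begin{proof}
The only units congruent to $1$ modulo $2$ are $\pm1$. This settles $n=2$. For $n\ge3$ the only unit congruent to $1$ modulo $n$ is $1$. So $P\Gamma_K(n)=\Gamma_K(n)$, and its index in $G_K(n)$ is $(r_\Q(1)+r_\Q(-1))/2$. This is $1$ exactly for the listed values.
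\end{proof}

\section{Surfaces with additional automorphisms}

Fix $m\in\{3,4,7,9,19,27\}$. Let $\ell$ be the prime dividing $m$, let $\zeta$ be a primitive $m$th root of unity, and put $\pi=1-\zeta$ and $r=18/\deg\Phi_m$. Write $n=n_0n'$, where $n_0$ is the $\ell$-part of $n$. Put $S=S_K$ and
\[
A=A_{S(n)}=\tfrac1nS^\vee/S,\qquad\text{so that}\qquad A[n]\cong S/nS,\quad nA=A_S\ne0.
\]

For $n\ge2$, no prime kills $A$. Since $\Phi_k(1)$ is $1$ or a prime for $k>1$, it follows from \eqref{cyc} that $\Aut(X)$ acts faithfully on $S$. We then regard $\Aut(X)$ as a subgroup of $O(S)$.

\begin{definition}\label{type}
Call $(K,n)$ \emph{$m$-exceptional} if it appears for $m$ in the table of Theorem~\ref{B}. Put $g_m=[\diag(\zeta,1)]$ for $m\in\{3,4\}$ and $g_m=1$ otherwise. An element $g\in\Bi_K$ has \emph{type $m$} if:
\begin{enumerate}
\item its action on $A_\ell$ is conjugate in $O(A_\ell)$ to that of $g_m$;
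\item $\Phi_m(g)=0$ on $S/n'S$;
\item when $m\in\{19,27\}$, it has four distinct eigenvalues on $S/pS$ for each prime $p\mid n'$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:special}
Let $n\ge2$. As $X$ ranges over the $K3$ surfaces with $\NS(X)\cong S_K(n)$, the groups $\Aut(X)$ other than $G_K(n)$ are exactly the groups $\langle G_K(n),g\rangle$, where $(K,n)$ is $m$-exceptional and $g$ has type $m$. Elements of type $m$ exist for every $m$-exceptional pair.
\end{theorem}

\subsection{Necessary conditions}

Let $\NS(X)=S_K(n)$ with $n\ge2$, and suppose that $\chi(\varphi)$ has order $m$. Put $g=\varphi|_S$ and $h=\varphi|_T$. By Lemma~\ref{orders}, $K=\Q(i)$ if $m=4$, and $K=\Q(\sqrt{-\ell})$ otherwise. The action of $\varphi$ makes $T$ and $A$ into $\Z[\zeta]$-modules. The module $A_\ell$ is a direct sum of modules $\Z[\zeta]/\pi^k$.

\begin{lemma}\label{ell}
Either $n_0=1$, or $m\in\{3,4\}$ and $n_0=\ell$. Moreover, $g$ satisfies condition (1) of Definition~\ref{type}.
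\end{lemma}

\begin{proof}
Suppose that $m>4$. If $\ell\mid n$, then $\ell A_\ell\ne0$. A summand not killed by $\ell$ needs $\deg\Phi_m\ge6$ generators as a group, whereas $A$ has four generators. So $n_0=1$ and $A_\ell\cong\Z/\ell$. Since $g^m=1$ on $A_\ell$, the action of $g$ is trivial.

Now let $m\in\{3,4\}$, so that $\Z[\zeta]=\cO$ and $T$ has rank $9$ over $\cO$. We have $\pi\bar\pi=\pi+\bar\pi=\ell$ and $\pi^2\in\ell\cO$. Hence $(x,\pi y)\bmod\ell$ is a well-defined form on $T/\pi T\cong\F_\ell^9$. It is alternating because $(x,\pi x)=\ell q(x)$. Its radical is $(T\cap\pi T^\vee)/\pi T\cong A[\pi]$, which therefore has odd dimension. Thus $A_\ell$ has an odd number of cyclic summands.

If $n_0=1$ and $m=3$, then $A_3\cong\Z/3$ and $g$ acts trivially, as does $g_3$. If $n_0=1$ and $m=4$, then $A_2\cong(\Z/2)^2$ must be $\cO/\pi^2$. So $g$ is the nontrivial element of $O(A_2)\cong\Z/2$, as is $g_4$.

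Suppose that $n_0>1$. Then $A_\ell$ needs exactly four generators as a group. The module $\cO/\pi$ needs one, and $\cO/\pi^k$ needs two if $k\ge2$. So
\begin{equation}\label{module}
A_\ell\cong(\cO/\pi)^2\oplus\cO/\pi^k.
\end{equation}
In particular $A_\ell$ has a summand $\Z/\ell$, which forces $n_0=\ell$. Then $k=3$ for $\ell=3$ and $k=4$ for $\ell=2$.

The element $g_m$ fixes $e$ and $f$ and sends $P(z)$ to $P(\zeta z)$. So it also gives the module structure \eqref{module}. We show that both actions have the same normal form. Let $x$ generate the last summand $C$. The socle of $C$ lies in $\pi A$, so it is orthogonal to $A[\pi]$. As $A_\ell=C+A[\pi]$, the form on $C$ is nondegenerate. Hence $A_\ell=B\perp C$, where $B\cong\F_\ell^2$ has trivial action.

Write $\mathbf q$ for the discriminant form. For both actions, $\mathbf q(zx)=z\bar z\,\mathbf q(x)$ for $z\in\cO$; for $g$ this is inherited from $T^\vee$.

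For $\ell=2$, we have $\mathbf q(x)=a/4$ with $a$ odd, and $\mathbf q$ is integral on $A[2]\supseteq B$. So the values of $\mathbf q$ on $A_2$ modulo $\Z$ determine $a$ modulo $4$. Changing the generator $x$ multiplies $a$ by $1$ or $5$ modulo $8$, and both occur.

For $\ell=3$, we have $\mathbf q(x)=2a/9$ with $3\nmid a$. The values of $\mathbf q$ modulo $\frac23\Z$ determine $a$ modulo $3$. Changing $x$ multiplies $a$ by $1$, $4$ or $7$ modulo $9$, and all three occur.

So $C$, with its action, is determined up to isometry by the quadratic form $A_\ell$. Finally, the two nondegenerate quadratic planes over $\F_\ell$ have opposite Gauss sums. Hence $B$ is determined as well.
\end{proof}

\begin{lemma}\label{primes}
The pair $(K,n)$ is $m$-exceptional, and $g$ is an element of $\Bi_K$ of type $m$.
\end{lemma}

\begin{proof}
We first show that $g\in\Bi_K$. By \cite[Theorems~1 and~2]{KRW}, the group $SO^+(S_K)$ of cone-preserving isometries of determinant $1$ contains $\PSL_2(\cO)$ with index $2^{\omega(D)}$. For our four fields it is therefore $\Bi_K$. The isometries of determinant $-1$ that preserve the cone are the maps $[M]\sigma$, where $\sigma(v)=\bar v$.

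If a prime $p$ divides $n'$, then $g$ has no eigenvalue $1$ on $S/pS$. An isometry of determinant $-1$ in dimension four has an eigenvalue $1$, so $\det g=1$. If $n=m=3$, then $g^3=1$ on $S/3S$, so again $\det g=1$. The remaining case is $n=2$, $m=4$. Suppose that $g=[M]\sigma$. By \eqref{module}, $g$ is trivial on $A[2]/2A$. This quotient records the diagonal entries of a matrix in $S$ modulo $2$. Evaluating on $e$ and $f$ gives $M\equiv I\pmod{1+i}$. Then $M\bar M\equiv I\pmod2$ and $\det(M\bar M)=1$. By Theorem~\ref{A}, $g^2=[M\bar M]$ has $\chi=1$, a contradiction.

Condition (2) of Definition~\ref{type} follows from \eqref{cyc}. Let $p$ be a prime dividing $n'$. If $r=1$, then $h$ has distinct eigenvalues on $T/pT$. Since $A[p]$ embeds equivariantly in $T/pT$, condition (3) follows. It remains to prove the congruence on $p$.

Let $m$ be odd. The space $S/pS$ is a nondegenerate quadratic space over $\F_p$, and it is split exactly when $p$ splits in $K$. The eigenvalues of $g$ on it are primitive $m$th roots of unity $a^{\pm1},b^{\pm1}$, labeled so that $ab\ne1$. Frobenius permutes the two pairs, so $p^2\equiv\pm1\pmod m$. Since $(\Z/m)^\times/\{\pm1\}$ has odd order, $p\equiv\pm1\pmod m$.

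Suppose that $p\equiv-1\pmod m$. Then $p$ is inert in $K$. The eigenspaces for $a$ and $b$ span a totally singular plane over $\overline\F_p$, and Frobenius carries it to a complementary plane. Disjoint lines on a smooth quadric surface lie in the same ruling. So Frobenius preserves the rulings of the quadric, and $S/pS$ is split. This is a contradiction.

Let $m=4$, and write $g=[M]$. By Lemma~\ref{ell}, $g$ acts nontrivially on $nA=A_S$. The group $\PSL_2(\cO)$ acts trivially there, so $\theta=\det M$ is $\pm i$. Since $\chi(g^2)=-1=\det(M^2)$, Theorem~\ref{A} gives $M^2\equiv aI\pmod p$ with $a\in\Z$ and $a^2\equiv-1$. So $p$ splits, and $a\equiv\theta$ modulo one of the primes $\mathfrak p$ above $p$. By the Cayley--Hamilton theorem,
\[
(\tr M)M=M^2+\theta I\equiv2\theta I\pmod{\mathfrak p}.
\]
Thus $M$ is scalar modulo $\mathfrak p$, and $\theta$ is a square in $\F_p$. Hence $p\equiv1\pmod8$.
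\end{proof}

\subsection{Construction of the surfaces}

From now on $(K,n)$ is $m$-exceptional, and $n=1$ is allowed. Every prime dividing $n'$ splits in $K$.

\begin{lemma}\label{exists}
Elements of type $m$ exist.
\end{lemma}

\begin{proof}
We prescribe $M$ modulo a high power of $\ell$ and modulo each $p^e\Vert n'$.

For $m$ odd, take $M\in\SL_2(\cO)$. At $\ell$, let it be congruent to $\diag(\zeta^2,\zeta)$ if $m=3$ and to $I$ otherwise. Modulo $p^e$, let it be $\diag(z,z^{-1})$, where $z=(\xi^3,\xi)\in\cO/p^e\cong(\Z/p^e)^2$ and $\Phi_m(\xi)=0$. Then $[M]$ has eigenvalues $\xi^{\pm4},\xi^{\pm2}$ on $S/p^eS$. They are roots of $\Phi_m$, and they are distinct modulo $p$ if $m>3$.

For $m=4$, take $M$ of determinant $i$. At $2$, let it be congruent to $\diag(i,1)$. Modulo $p^e$, let it be $\diag(\xi,i\xi^{-1})$, where $\xi\in\Z/p^e$ and $\xi^4=-1$. Then $[M]$ multiplies $e$ by $\xi^2$ and $f$ by $\xi^{-2}$, and sends $P(z)$ to $P(-iz)$. So its square is $-1$ on $S/p^eS$.
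\end{proof}

\begin{lemma}\label{trans}
Let $g$ have type $m$. There are an even lattice $T$ of signature $(2,16)$, an isometry $h$ of $T$ with $\Phi_m(h)=0$, and an anti-isometry $A_T\cong A$ carrying $h$ to $g$.
\end{lemma}

\begin{proof}
We first construct a pair $(T_0,h)$ for the level $n_0$ and the element $g_m$.

For $m\in\{3,4\}$, give $\cO$ the form $n_0\Tr(x\bar y)$. Put $T_0=\cO\perp B(-1)$, where $B$ is the positive definite lattice
\[
E_8\perp E_8\ \ (n_0=1),\qquad D_8\perp E_8\ \ (n_0=2),\qquad A_2\perp E_6\perp E_8\ \ (n_0=3).
\]
The lattice $E_8$ is both Gaussian and Eisenstein, $D_8\subset\Z[i]^4$ is Gaussian, and $A_2$ and $E_6$ are Eisenstein. Let $h$ be multiplication by $\zeta$. The form $A_B$ is a hyperbolic plane over $\Z/n_0$ on which $h$ acts trivially. It matches the part of $A_{S(n_0)}$ coming from $e$ and $f$. The summand $\cO$ matches the part coming from the matrices $P(z)$.

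For $m>4$, we use trace forms as in \cite{McM}. Let $\Psi$ be the minimal polynomial of $\zeta+\zeta^{-1}$, and let $u$ be a unit of $F=\Q(\zeta+\zeta^{-1})$. The form
\[
\Tr_{\Q(\zeta)/\Q}\bigl(ux\bar y/\Psi'(\zeta+\zeta^{-1})\bigr)
\]
makes $\Z[\zeta]$ an even lattice with discriminant group $\Z[\zeta]/(\zeta-\zeta^{-1})\cong\F_\ell$. The field $\Q(\zeta)$ has class number one \cite[Theorem~11.1]{Was} and is ramified over $F$ above $\ell$. So $F$ has narrow class number one, and its units take all possible signs. We can therefore choose a sum of $r$ such lattices of signature $(2,16)$. Multiplication by $\zeta$ is trivial on its discriminant group $\F_\ell^r$.

If $r=1$, let $T_0$ be this lattice. If $r=3$, the discriminant form has an isotropic line, and we let $T_0$ be the corresponding overlattice. In both cases $A_{T_0}\cong\Z/\ell$. By Milgram's formula, a form on $\Z/\ell$ is determined by the signature modulo $8$. So $A_{T_0}$ is anti-isometric to $A_S$.

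Now we pass to the level $n$. Since $n'$ is a square in $\Z_\ell^\times$, the forms $A_\ell$ and $A_{S(n_0)}$ are isometric, equivariantly for $\Bi_K$. By Definition~\ref{type}(1), the pair $(T_0,h)$ already has the required discriminant form and action at $\ell$.

Let $p^e\Vert n'$. The polynomial $\Phi_m$ splits over $\Z_p$, with roots distinct modulo $p$. So the unimodular lattice $T_0\otimes\Z_p$ is an orthogonal sum of hyperbolic planes $\langle x,y\rangle$, where $x,y$ are isotropic eigenvectors with eigenvalues $a,a^{-1}$. Each pair $\{a,a^{-1}\}$ of roots of $\Phi_m$ occurs $r$ times. By Definition~\ref{type}(2), the form $A_p$ is likewise a sum of two such planes over $\Z/p^e$. If $r=1$, their eigenvalue pairs differ by Definition~\ref{type}(3).

Choose two planes of $T_0\otimes\Z_p$ with these eigenvalue pairs, and replace each $\langle x,y\rangle$ by $\langle p^ex,y\rangle$. Doing this for all $p\mid n'$ defines the required $h$-stable sublattice $T\subseteq T_0$.
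\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:special} and~\ref{B}]
The necessity of the conditions follows from Lemmas~\ref{orders}, \ref{ell} and~\ref{primes}. For $n=1$, only Lemma~\ref{orders} is needed.

Conversely, let $g$ have type $m$. Glue $S(n)$ to the lattice $T$ of Lemma~\ref{trans}, so that $g\oplus h$ extends to the $K3$ lattice. One eigenspace $T_\zeta\subset T_\C$ of $h$ has Hermitian signature $(1,r-1)$. Choose a very general $\omega\in T_\zeta$ with $(\omega,\bar\omega)>0$. The equation $(\omega,\omega)=0$ is automatic.

A rational vector orthogonal to $T_\zeta$ is orthogonal to all its Galois conjugates, and hence to $T$. So no nonzero vector of $T$ is orthogonal to $\omega$. By the surjectivity of the period map, $\omega$ is the period of a surface $X$ with $\NS(X)=S(n)$.

An isometry of $T$ with minimal polynomial $\Phi_k$, where $\deg\Phi_k>\deg\Phi_m$, has eigenspaces of dimension less than $r$. Our $\omega$ avoids these countably many subspaces. So the Hodge isometries of $T$ form the group $\langle-1,h\rangle$. By Theorem~\ref{torelli}(2), the isometry $g\oplus h$ is an automorphism up to an element of $W(S(n))$. Thus $[\Aut(X):\Aut^\pm(X)]$ is $m$ for $m$ odd and $2$ for $m=4$. For $n\ge2$ there are no roots, and $\Aut(X)=\langle G_K(n),g\rangle$.

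It remains to describe the groups for $n=1$. If $m$ is odd, a Hodge isometry $h$ of order $m$ acts trivially on $A\cong\Z/\ell$. So $\mathrm{id}\oplus h$ is a central automorphism of order $m$, which gives the direct product. If $m=4$, then for $z\in\{1,i\}$ the group $W_K$ contains
\[
(e+P(z))P(z)=I+zE_{12},\qquad(f+P(z))P(z)=I+\bar zE_{21}.
\]
These matrices generate $\SL_2(\Z[i])$. By Theorem~\ref{A}(1), $\chi$ is injective, so $\Aut(X)\cong\Z/4$.
\end{proof}

\section{Realization of congruence subgroups}

\subsection{The lattice and its unipotent isometries}

Until the proof of Theorem~\ref{C} is complete, we assume that $\Gamma_K(n)\subseteq\Gamma\subseteq\Bi_K(n)$ and that $X$ has Picard rank four with $\Aut(X)\cong\Gamma$.

\begin{lemma}\label{mostow}
The lattice $\NS(X)$ can be identified with a lattice $L\subset V_c$, for some $c$, in such a way that $\Aut(X)$ acts faithfully on $L$ as the group $\Gamma$. Moreover, $L$ has no roots.
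\end{lemma}

\begin{proof}
The kernel of the action on $\NS(X)$ is finite, and $\Gamma$ has no nontrivial finite normal subgroup. So we obtain a discrete faithful action of $\Gamma$ on the hyperbolic space of $\NS(X)_\R$.

Take a torsion-free subgroup $\Gamma_0$ of finite index that preserves orientation in this action. The quotient manifold has a compact aspherical core \cite{Sco}. Its Euler characteristic is that of $\Gamma_0$, which is zero. So its boundary consists of tori. They are incompressible because $\Gamma_0$ is not cyclic, and hence they cut off cusps of rank two. The action therefore has finite covolume. By Mostow--Prasad rigidity \cite{Pra}, there is an equivariant isometry $\NS(X)_\R\cong V_1\otimes\R$.

The group $\Gamma$ acts absolutely irreducibly on $V$, so its $\Q$-span is $\End(V)$. The four-dimensional subspace $\NS(X)_\Q\subset V\otimes\R$ is stable under this algebra. It is therefore $\lambda V$ for some real $\lambda>0$. Rescaling gives $L\subset V_c$ with $c=\lambda^2\in\Q$.

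The nef cone is closed, convex and $\Gamma$-invariant, and the limit set of $\Gamma$ is the whole sphere. So the nef cone is the closure of the positive cone, and there are no roots.
\end{proof}

\begin{lemma}\label{unipotent}
Suppose that $g\in\Aut(X)$ fixes a primitive isotropic vector $x\in L$ and acts trivially on $L_x=(x^\perp\cap L)/\Z x$. Then $\chi(g)=1$.
\end{lemma}

\begin{proof}
Suppose that $\chi(g)$ has order $k>1$. Every element of $L_x^\vee$ is represented by some $v\in x^\perp\cap L^\vee$. By \eqref{cyc} we have $\Phi_k(g)v\in L$, and this vector is congruent to $\Phi_k(1)v$ modulo $\Q x$. So $\Phi_k(1)$ kills $A_{L_x}$.

The lattice $L_x$ is even and negative definite of rank two. Its determinant is therefore $0$ or $3$ modulo $4$. By \eqref{cyc}, $\Phi_k(1)\in\{1,2,3,7,19\}$, and $\det L_x$ divides $\Phi_k(1)^2$. This leaves $\det L_x\in\{3,4,7,19\}$. For each of these values there is only one such lattice, and it has a root. Any lift of this root is a root of $L$, contrary to Lemma~\ref{mostow}.
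\end{proof}

\subsection{The lattice of bivectors}

For $x,y\in V_c$, define the traceless matrix
\[
x\wedge y=cxy^\dagger-\tfrac12(x,y)I.
\]
Then $\det(x\wedge y)=q(x)q(y)-(x,y)^2/4$, and
\begin{equation}\label{wedge}
\begin{aligned}
e\wedge f&=\tfrac c2J,&e\wedge P(z)&=-czE_{12},\\
P(1)\wedge P(\tau)&=\tfrac c2(\tau-\bar\tau)J,&f\wedge P(z)&=-c\bar zE_{21}.
\end{aligned}
\end{equation}
So we obtain an $\SL_2(K)$-equivariant isomorphism $\bigwedge^2V\cong\fsl_2(K)$ of $\Q$-vector spaces. Let $B(L)$ be the image of $\bigwedge^2L$, and put $\mathfrak n=n\,\fsl_2(\cO)$. By \eqref{wedge},
\begin{equation}\label{twoB}
B(S_K(n))=\mathfrak n+\Z\tfrac n2J,\qquad B(S'_K(n))=\mathfrak n+\Z\tfrac n2\tau J.
\end{equation}
The second formula is for $D$ even. It makes sense for all $n$, whether or not $S'_K(n)$ is an even lattice.

For $w\in\fsl_2(K)$, let $Q(w)\in\Q$ be the coefficient of $\tau$ in $\det w$. This is a nonzero quadratic form that vanishes on decomposable bivectors. It is therefore a multiple of the Pl\"ucker form. Thus $Q$ vanishes exactly on the decomposable bivectors, and for a basis $x_1,\dots,x_4$ of $L$,
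\[
Q\Bigl(\sum_{i<j}a_{ij}\,x_i\wedge x_j\Bigr)=\pm\kappa\,(a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23})
\]
with $\kappa=\kappa(L)>0$. The matrix $x_1\wedge x_2+x_3\wedge x_4$ differs by a rational scalar from an element of the order $R(L)$, whose determinant lies in $\cO$. So $\kappa$ is an integer. From \eqref{wedge} we get $\kappa(S_K(n))=n^2$.

\begin{lemma}\label{lower}
We have $\mathfrak n\subseteq B(L)\cap R(L)$. Consequently $\kappa\mid n^2$ and $n^2M_2(\cO)\subseteq R(L)$.
\end{lemma}

\begin{proof}
Let $\nu\in\mathfrak n$ be nonzero and nilpotent, and put $g=[I+\nu]\in\Gamma$. Let $x\in L$ be a primitive vector on the isotropic line fixed by $g$. Conjugate $\nu$ to a multiple of $E_{12}$ in $\SL_2(K)$ and use \eqref{wedge}. We find that $\nu=x\wedge a$ for some $a\in V$ orthogonal to $x$, and that
\[
gv\equiv v-(x,v)a\pmod{\Q x}\qquad(v\in V).
\]
By Lemma~\ref{unipotent}, $g$ acts trivially on $A_L$. Taking $v\in L^\vee$ with $(x,v)=1$ gives $a\in L+\Q x$. So we may assume that $a\in L$. Then $\nu=x\wedge a=cxa^\dagger$ lies in $B(L)\cap R(L)$.

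The nilpotent matrices in $n\cO E_{12}$, $n\cO E_{21}$ and $n\cO\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$ span $\mathfrak n$. This proves the inclusion. The consequences follow because $Q(\mathfrak n)=n^2\Z$ and $R(L)$ is a ring.
\end{proof}

For lattices and rings, a subscript $p$ now denotes the tensor product with $\Z_p$. A matrix is \emph{scalar modulo $n$} if it lies in $\cO_pI+nM_2(\cO_p)$.

\begin{lemma}\label{upper}
Let $p\mid n$. If $u\in R(L)_p$ and $\det u\in(\Z_p^\times)^2(1+n^2\Z_p)$, then $u$ is scalar modulo $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lower}, $R(L)_p$ contains $\diag(1,b)$ for all $b\in1+n^2\Z_p$. After multiplying $u$ by such a matrix and by an element of $\Z_p^\times$, we may assume that $\det u=1$. By strong approximation for $\SL_2$ over $K$, the matrix $u$ is a $p$-adic limit of matrices $M\in R(L)\cap\SL_2(K)$.

Each such $M$ gives an element of $\tO(L)$ preserving the positive cone, by Proposition~\ref{order}(1). As there are no roots, $[M]\in\Gamma\subseteq\Bi_K(n)$. So $\lambda M$ lies in $\GL_2(\cO)$ and is scalar modulo $n$, for some $\lambda\in K$. Taking determinants shows that $\lambda$ is a unit. Hence $M$ is scalar modulo $n$, and so is the limit $u$.
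\end{proof}

\begin{proposition}\label{kappa}
We have $\kappa(L)=n^2$.
\end{proposition}

\begin{proof}
Suppose that a prime $p$ divides $n^2/\kappa$.

\smallskip
\emph{Step 1: an isotropic sublattice.}
Choose a basis $s_1,\dots,s_4$ of $S_K(n)_p$ such that suitable multiples of the $s_i$ form a basis of $L_p$. The bivectors $w_{ij}=s_i\wedge s_j$, formed in $V_n$, are a basis of $B(S_K(n))_p$. Suitable multiples $\mu_{ij}w_{ij}$ are a basis of $B(L)_p$. Each of the products
\[
\mu_{12}\mu_{34},\qquad\mu_{13}\mu_{24},\qquad\mu_{14}\mu_{23}
\]
has the valuation of $\kappa/n^2$, which is negative. Choose a factor of negative valuation in each product. The three corresponding $w_{ij}$ lie in $pB(L)_p$. Any two of them share an index, so $Q$ vanishes on their span.

Let $P$ be the intersection of their $\Q_p$-span with $\fsl_2(\cO_p)$. It is a primitive $\Z_p$-sublattice of rank three, and $\det$ takes values in $\Z_p$ on it. Since $\mathfrak n\subseteq B(S_K(n))$, we have $(n/p)P\subseteq B(L)_p$.

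Every $w\in(n/p)P$ is decomposable, say $w=x\wedge y$ with $x,y\in L_p$. Since $(x,y)^2/4=q(x)q(y)-\det w\in\Z_p$, we have $(x,y)/2\in\Z_p$. Therefore
\[
(n/p)P\subseteq R(L)_p.
\]
Note also that $\det(I+w)=1+\det w$ for traceless $w$.

\smallskip
\emph{Step 2: $p$ odd.}
A ternary quadratic form over $\F_p$ has a nontrivial zero. So there is a primitive $w\in P$ with $p\mid\det w$. The determinant of $I+(n/p)w$ is then a square in $\Z_p^\times$. By Lemma~\ref{upper}, $w$ is scalar modulo $p$. As $w$ is traceless and $p$ is odd, $w\equiv0\pmod p$. This is a contradiction.

\smallskip
\emph{Step 3: scalar classes for $p=2$.}
The space $\bar P=P/2P\subset M_2(\cO/2)$ has eight elements. We claim that at most two of them are scalar. Otherwise $\bar P$ contains all four scalars. Then there are $w,w'\in P$ with $w\equiv J$ and $w'\equiv\tau J$ modulo $2\fsl_2(\cO_2)$. Since $\tr(Jv)=2v_{11}$ for traceless $v$, we get $\tr(ww')\equiv2\tau\pmod4$. This is impossible, because
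\[
\tr(ww')=\det w+\det w'-\det(w+w')\in\Z_2.
\]

\smallskip
\emph{Step 4: $p=2$ and $4\mid n$.}
Let $H\subset R(L)_2^\times$ be generated by the matrices $I+(n/2)w$ with $w\in P$. Since $n\mid n^2/4$, the map $u\mapsto(2/n)(u-I)\bmod2$ is a homomorphism from $H$ onto $\bar P$. All determinants in $H$ lie in $1+4\Z_2$. The elements with determinant in $1+8\Z_2$ form a subgroup of index at most two. By Lemma~\ref{upper}, they map to scalars. So $\bar P$ has at least four scalar elements, contrary to Step~3.

\smallskip
\emph{Step 5: $p=2$ and $2\Vert n$.}
Now $P\subseteq R(L)_2$. For $w\in P$, let $u_w$ be the one of $w$ and $I+w$ that has odd determinant. It is a unit of $R(L)_2$. If $w$ is not scalar modulo $2$, then $\det u_w\equiv3\pmod4$ by Lemma~\ref{upper}.

For two such elements $w,w'$, the same lemma gives $u_wu_{w'}^{-1}\equiv\lambda I\pmod2$. Taking determinants gives $\lambda^2=1$ in $\cO/2$, and this equation has at most two solutions. So these $u_w$ take at most two values modulo $2$. Hence $\bar P$ has at most four nonscalar elements. By Step~3 it has at least six. This contradiction finishes the proof.
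\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{lower} and Proposition~\ref{kappa}, $B(L)$ is an even unimodular overlattice of $\mathfrak n$ for the quadratic form $Q/n^2$. For this form the dual of $\mathfrak n$ is $\mathfrak n+\frac n2\cO J$, which contains $\mathfrak n$ with index four. So $B(L)=\mathfrak n+\Z\frac n2yJ$ for some $y\in\{1,\tau,1+\tau\}$. The values of $-Q/n^2$ on these three vectors $\frac n2yJ$ are
\[
0,\qquad\tfrac14\Tr\tau,\qquad\tfrac14(2+\Tr\tau).
\]
Hence $y=1$, or else $y=\tau$ and $D$ is even. By \eqref{twoB}, $B(L)=B(L')$, where $L'\subset V_{c'}$ is $S_K(n)$ or $S'_K(n)$.

Choose a basis $s_i$ of $L'$ such that $\lambda_is_i$ is a basis of $L$, with $\lambda_i>0$. The equality $B(L)=B(L')$ says that $c\lambda_i\lambda_j=c'$ for all $i<j$. So all $\lambda_i$ are equal, and $L$ is equivariantly isometric to $L'$. Now $L$ is even and has no roots. The vector $P(1)$ has square $-2n$ in $S_K(n)$ and $-n$ in $S'_K(n)$. This gives the stated conditions on $n$.

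By Theorem~\ref{A} and \eqref{second}, $\Aut^\pm(X)$ acts as $G_K(n)$ or $G'_K(n)$, and $\chi$ is trivial on $\Gamma_K(n)$. If $[M]\in\Bi_K(n)$, then $M^2/\det M$ has determinant $1$ and is congruent to $I$ modulo $n$. So $\chi^2=1$ on $\Gamma$, and $\Gamma=\Aut^\pm(X)$.

Conversely, very general surfaces with these lattices have these automorphism groups, by Theorem~\ref{torelli}(4), Theorem~\ref{A} and \eqref{second}.
\end{proof}

\subsection{Principal and projective congruence subgroups}

\begin{proof}[Proof of Theorem~\ref{D}]
The first assertion is the case $n=1$ of Theorem~\ref{C}. For $n\ge2$, we must decide when the given group is $G_K(n)$ or $G'_K(n)$. Every admissible pair $(u,\varepsilon)$ satisfies $u^2\equiv\varepsilon\pmod n$, so it comes from an element of $G'_K(n)$.

\smallskip
\emph{Part (1).}
By Proposition~\ref{principal}, it suffices to show that $G'_K(n)\ne P\Gamma_K(n)$ when $n$ is even and not in the list. No unit other than $\pm1$ lies in $\Z+\frac n2\cO$. So we need an admissible pair with $u\not\equiv\pm1\pmod n$.

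If $8\mid n$, take $u=1+\frac n2\tau$ and $\varepsilon=1$. Suppose next that $p^e\Vert n$ for an odd prime $p$, and that $n/p^e>2$. Take $\varepsilon=1$ and an integer $u$ congruent to $-1$ modulo $p^e$ and to $1$ modulo $2n/p^e$.

The remaining case is $n=2p^e$ with $p\equiv1\pmod4$. If $d$ is odd, then $d\equiv1\pmod4$. Take $u\equiv\tau\pmod4$, $u\equiv1\pmod{p^e}$ and $\varepsilon=1$. If $d$ is even, take $u\equiv1+\tau\pmod4$, let $u$ be congruent modulo $p^e$ to a square root of $-1$ in $\Z/p^e$, and take $\varepsilon=-1$.

\smallskip
\emph{The equality $G_K(n)=\Bi_K(n)$.}
We use Theorem~\ref{A}(3). Let $K\ne\Q(i)$. Then $\delta_K\ge\delta_\Q$, so equality holds exactly when $s=t=0$ and $\delta_K=\delta_\Q$. The condition $t=0$ says that $4\nmid n$ and $\gcd(n,D)$ is odd. Assume that $s=t=0$. Then $\delta_\Q=1$ exactly when all odd primes dividing $n$ are $\equiv1\pmod4$. Also $\delta_K=0$ exactly when a ramified prime $\equiv3\pmod4$ divides $n$. This gives case (a), and the part of case (b) in which $\gcd(n,D)$ is odd.

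Let $K=\Q(i)$. If $s=t=0$, then $n$ is a product of inert primes, so $\delta_K=1$ and $\delta_\Q=0$. Equality therefore requires $s+t=1$, $\delta_K=0$ and $\delta_\Q=1$. This means that $n=2$ or $n=p^e$ with $p\equiv5\pmod8$.

\smallskip
\emph{The equality $G'_K(n)=\Bi_K(n)$.}
Here $D$ and $n\ge4$ are even. For $K\ne\Q(i)$, equality means that every pair $(u,\pm1)$ with $u^2\equiv\pm1\pmod n$ is admissible. For $K=\Q(i)$, the units $\pm i$ are not squares modulo $2$, and no pair $(u,-1)$ is admissible. Multiplication by $i$ exchanges the square roots of $1$ and $-1$. So in this case equality means that every pair $(u,1)$ with $u^2\equiv1\pmod n$ is admissible.

We check prime by prime when all these pairs $(u,1)$ are admissible. At an odd prime, this holds exactly when the prime does not split. Let $2^e\Vert n$.
\begin{itemize}
\item If $e=1$, the nontrivial square root of $1$ is $\tau$ for $d$ odd and $1+\tau$ for $d$ even. Its norm is $1$ modulo $4$ exactly when $d$ is odd.
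\item If $e=2$, the square roots are $\pm1$ and $\pm1+2\tau$. The norm $1+4d$ is $1$ modulo $8$ exactly when $d$ is even.
\item If $e\ge3$, the square root $1+2^{e-1}$ has norm $1+2^e$ modulo $2^{e+1}$. So it is not admissible.
\end{itemize}
In the two surviving cases, norms of units modulo $n$ lying in $\Z+\frac n2\cO$ are $1$ modulo $4$. So no pair $(u,-1)$ is admissible. For $K\ne\Q(i)$ we therefore also need $\delta_K=0$.

If $e=2$ and $d$ is even, then $-1$ is not a square in $\cO/4$, and we get case (c). If $e=1$ and $d$ is odd, then $\delta_K=0$ exactly when $\gcd(n,D)$ has a prime factor $\equiv3\pmod4$. This is the rest of case (b). For $K=\Q(i)$ we get $n=2N$, where $N>1$ is a product of inert primes. This completes parts (2) and (3).
\end{proof}

\end{document}
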